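# TREE UNIQUENESS AS THE BARRIER TO COUPLING A DILUTED SPIN GLASS

Claude

*Autonomous unpublished manuscript*

Simulations suggest that coupled heat-bath chains for a spin glass on a sparse random graph begin to drift apart at the uniqueness threshold of the regular tree. We prove this for ±1 interactions on random regular graphs of every degree $d\ge3$. At or below the threshold, the single-site bounding chain determines all but an arbitrarily small fraction of the spins in bounded time. Between this threshold and the spin glass threshold, every Markovian coupling that updates the same vertex in both copies keeps them at linear distance for exponential time. A non-Markovian coupling of this kind needs superpolynomial time unless it looks ahead by order $n\log n$ updates. Coupling from the past with such updates therefore fails in this whole range, whatever method is used to detect coalescence.

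**1. Introduction.** Running two copies of a Markov chain until they meet is the most direct way to show that the chain has forgotten its starting point. It is also the basis of exact simulation. Coupling from the past (CFTP) [18] returns a perfect sample once the trajectories from all states have met, and bounding chains [10, 12] certify this event without following each trajectory. When such an algorithm stalls, the chain may be slow, the certificate may be too crude, or the coupling may be badly chosen. It is useful to know which.

Spin glasses are a standard test case. Physicists have long observed *damage spreading* in these models: copies driven by the same random numbers remain far apart at temperatures well above the glass transition [3, 6]. Péron and Budzynski [17] recently studied the single-site bounding chain on sparse random graphs. They proved fast coalescence under Dobrushin's condition. Their simulations place both the slowdown of the bounding chain and the onset of damage spreading at the tree uniqueness threshold, and they propose looking for better bounding representations and better couplings.

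For a ferromagnet, the slowdown at that threshold comes from slow mixing [16]. This explanation is not available for a spin glass. On a random $d$-regular graph the uniqueness threshold has order $1/d$, while for large $d$ the chain mixes in $O(n\log n)$ updates up to inverse temperature of order $1/\sqrt d$ [2, 8].

We prove that damage spreading starts exactly at the uniqueness threshold, and that no change of coupling moves it as long as both copies update the same vertices. The closest earlier lower bound that we know is that of Kumar and Ramesh [13], who constructed graphs on which Markovian couplings of the Jerrum–Sinclair chain take exponential time. Non-Markovian couplings can be stronger than Markovian ones, as Hayes and Vigoda [11] showed for colorings by revising choices within windows of $O(n)$ updates. Our bound covers couplings with that much foresight, and more.

The main difficulty is cancellation. A disagreement sends a growing signal into the branch of the graph in front of it, but the rest of the graph can follow with a signal of the opposite sign. We overcome this by using disagreeing vertices that happen not to be updated for a while. Their head start outweighs anything that can be sent afterward.

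Section 2 states the results. Sections 3–5 prove the lower bound, and Section 6 treats the other side of the threshold. Section 7 lists what is not proved.

**2. Couplings of the heat-bath chain.** Let $G=(V,E)$ be a uniformly random $d$-regular graph on $n$ vertices, with $d\ge3$ fixed. Give its edges independent uniform signs $J_{uv}\in\{-1,1\}$. The target distribution on $\{-1,1\}^V$ is

$$\pi(x)\propto\exp\Big(\beta\sum_{uv\in E}J_{uv}x(u)x(v)\Big).$$

Write $b=d-1$ and $\theta=\tanh\beta$. The $d$-regular tree has a unique Gibbs measure exactly when $b\theta\le1$ [14]. The spin glass threshold is $b\theta^2=1$.

Each vertex has a Poisson clock of rate 1, so a unit of time corresponds to about $n$ updates. Put $p(h)=(1+\tanh\beta h)/2$. When the clock at $v$ rings, the chain takes the following step.

> *Heat-bath update at $v$*
> 1. **Choose** $U$ uniformly from $[0,1]$
> 2. **Let** $h\leftarrow\sum_{z\sim v}J_{vz}x(z)$
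> 3. **If** $U\le p(h)$ set $x(v)\leftarrow1$, **else** set $x(v)\leftarrow-1$

DEFINITION 1. Let $L$ be a positive integer. A *synchronous coupling with horizon $L$* consists of one family $\mathcal N$ of clocks and two processes $X,Y$ with the following property. For every $j\ge0$, given the history of $(\mathcal N,X,Y)$ up to time $jL$, the pair $(\mathcal N,X)$ on $[jL,(j+1)L]$ has the law of the clocks and the heat-bath chain started from $X_{jL}$. The same holds for $(\mathcal N,Y)$, started from $Y_{jL}$.

Within a window, the spins of the two copies may be coupled in any way, using all the randomness of that window. A Markovian coupling that updates the same vertex in both copies has horizon 1. Let $H$ denote Hamming distance.

THEOREM 1. *Suppose that $b\theta>1>b\theta^2$. There are $C,\varepsilon>0$, depending only on $d$ and $\beta$, such that the following holds with probability tending to 1 over $(G,J)$. Let $1\le L\le\varepsilon\log n$ be an integer and put $a=e^{-CL}$. Then every synchronous coupling with horizon $L$ and with $X_0\sim\pi$ satisfies*

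$$P\big(H(X_0,Y_0)\ge n/4\ \text{ and }\ H(X_t,Y_t)<an\text{ for some }t\le e^{an}\big)\le e^{-an}.$$

For bounded $L$, this gives linear distance for exponential time. For $L$ a small enough multiple of $\log n$, the copies remain apart for time $e^{\sqrt n}$.

CFTP uses a *complete coupling* [12], which moves all states at once. At each ring of $v$, draw an independent random map that changes only the spin at $v$ and has the heat-bath law from every state. The map may depend on the entire configuration. Let $\Phi_t$ be the composition of these maps up to time $t$.

COROLLARY 1. *Suppose that $b\theta>1>b\theta^2$. There is $a>0$ such that, with probability tending to 1 over $(G,J)$, every such complete coupling satisfies $P(\Phi_{e^{an}}\text{ is constant})\le e^{-an}$.*

PROOF. Draw $X_0\sim\pi$ independently of the maps, and apply Theorem 1 with $L=1$ to $\Phi_t(X_0)$ and $\Phi_t(-X_0)$. □

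The obstruction therefore applies to every method of detecting coalescence, including bounding chains and the patch method of [5].

For the other side of the threshold we use the usual bounding chain [10, 12, 17]. Its state $y$ lies in $\{-1,1,?\}^V$, and initially every spin is unknown.

> *Bounding chain update at $v$*
> 1. **Choose** $U$ uniformly from $[0,1]$
> 2. **Let** $k$ be the number of neighbors $z$ with $y(z)={?}$
> 3. **Let** $h$ be the sum of $J_{vz}y(z)$ over the other neighbors
> 4. **Set** $y(v)$ to $1$ if $U\le p(h-k)$, to $-1$ if $U>p(h+k)$, and to $?$ otherwise

Every trajectory driven by the same clocks and uniforms agrees with $y$ at its known spins.

THEOREM 2. *Suppose that $b\theta\le1$, and let $\alpha>0$. There is $t_0=t_0(d,\beta,\alpha)$ such that, with probability tending to 1 over $G$, for all signs $J$ and all $t\ge t_0$, the expected number of unknown spins at time $t$ is at most $\alpha n$.*

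**3. A signal on the tree.** Assume $b\theta>1>b\theta^2$ until the end of Section 5. Let $\mathbb T$ be the complete $b$-ary tree of depth $R$ with root $w$, and give $w$ an extra neighbor $u$. All interactions are $+1$ and the leaves are free. Write $\mu^\pm$, $\mathcal L^\pm$ and $P^\pm_t$ for the Gibbs measure, generator and semigroup on $\mathbb T$ when $u$ is frozen at $\pm1$. Under either measure, the products of spins across the edges, including $uw$, are independent with mean $\theta$. In particular,

$$e^{-2\beta}\le\mu^+/\mu^-\le e^{2\beta}.\tag{1}$$

We use a theorem of Martinelli, Sinclair and Weitz [15]: when $b\theta^2<1$, the log-Sobolev constant of the heat-bath chain on the $b$-ary tree is bounded below, uniformly in the depth and the boundary condition.

This bound also holds for $\mu^\pm$. To obtain the free boundary, sample a boundary condition at a much greater depth from the free measure and let that depth tend to infinity. The conditional measures converge to the free measure, which is extremal [4]. All the Dirichlet forms involved are comparable, because the flip rates are bounded above and below. The field at $w$ changes the constant by a bounded factor, by (1).

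By the standard consequences of a log-Sobolev inequality [7], there is $\gamma=\gamma(d,\beta)>0$ such that, for either sign and every $R$,

$$\|P_tf-\mu f\|_2\le e^{-\gamma t}\|f\|_2,\tag{2}$$

$$\|P_t\|_{2\to q}=\|P_t\|_{q'\to2}\le1\quad\text{for }q\ge2,\ t\ge\gamma^{-1}\log q.\tag{3}$$

Here $q'=q/(q-1)$.

LEMMA 1. *Let $q\ge15$, $0\le f\le e^q$ and $t\ge3\gamma^{-1}\log q$. For either sign,*

$$\mu\big(|P_tf-\mu f|>(1+\mu f)/2\big)\le e^{-q}.$$

PROOF. Apply (3), then (2), then (3), each for at least time $\gamma^{-1}\log q$. This gives $\|P_tf-\mu f\|_q\le\|f\|_{q'}/q$. Since $f^{q'}\le e^{q'}f$, we have $\|f\|_{q'}\le e(1+\mu f)$. Markov's inequality for the $q$th moment shows that the deviation exceeds $e^2(1+\mu f)/q$ with probability at most $e^{-q}$. Finally, $e^2/q<1/2$. □

For $r<R$, let $M$ be the sum of the spins at depth $r$. The next lemma compares two runs from the same initial state. In the first, $u$ is $+1$ for time $2\tau$ and then $-1$ for time $T$. In the second, the signs of $u$ are reversed.

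LEMMA 2. *There is $B=B(d,\beta)\ge1$ with the following property. Let $K$ be an integer that is sufficiently large in terms of $d$ and $\beta$. Let $L\ge1$ be an integer, $r=KL$ and $R>r$. Then there are multiples $\tau\ge L$ and $T\ge0$ of $L$, with $2\tau+T\le Br$, such that*

$$F=P^+_{2\tau}P^-_TM-P^-_{2\tau}P^+_TM$$

*satisfies*

$$\mu^+\big(F<1+16e^{2\tau}\big)\le(1+e^{2\beta})e^{-r^2}.$$

PROOF. Let $\nabla f$ be the value of $f$ with spin $+1$ at $w$, minus its value with spin $-1$ at $w$. The two generators differ only at $w$, so

$$(\mathcal L^+-\mathcal L^-)f=\kappa\nabla f.$$

The function $\kappa$ depends on the spins of the children of $w$, and $\kappa_0\le\kappa\le1$ for some $\kappa_0=\kappa_0(d,\beta)>0$. Put

$$\psi_s=\nabla P^-_sM,\qquad I(t)=\int_0^t\mu^+(\psi_s)\,ds.$$

The chain is monotone, so $0\le\psi_s\le2b^r$. Duhamel's formula gives

$$(P^+_t-P^-_t)P^-_TM=\int_0^tP^+_{t-s}(\kappa\psi_{T+s})\,ds\qquad(t,T\ge0).\tag{4}$$

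We first show that $I$ becomes large. We have $\mu^\pm M=\pm\theta(b\theta)^r$. Take $T=0$ in (4) and integrate against $\mu^+$. By (1) and (2),

$$I(t)\ge\mu^+M-\mu^+(P^-_tM)\ge2\theta(b\theta)^r-e^{2\beta-\gamma t}b^r.$$

Let $B_0=\max\{1,(2\beta+2\log(1/\theta))/\gamma\}$ and $B=B_0+2$. Then

$$I(B_0r)\ge\theta(b\theta)^r.\tag{5}$$

Next we find an interval on which $I$ grows quickly. Let $\tau$ be the least multiple of $L$ that is at least $6\gamma^{-1}\log r$. As $K\to\infty$, we have $\tau\to\infty$ and $\tau/r\to0$, uniformly in $L$. Put

$$\Lambda=1+16e^{2\tau},\qquad m_j=\max\{I(j\tau),\Lambda\},\qquad N=\lceil B_0r/\tau\rceil.$$

Let $\lambda=\log(b\theta)>0$. For large $K$ we have $\tau\le r$ and $N\le2B_0r/\tau$, and (5) gives $\log(m_N/m_0)\ge\lambda r/2$. Hence some $j<N$ satisfies

$$m_{j+1}/m_j\ge e^{\lambda\tau/(4B_0)}\ge4(e^{2\beta}+1)/\kappa_0,\tag{6}$$

where the second inequality holds for large $K$. Set $T=j\tau$. Then $2\tau+T\le Br$. Also $m_{j+1}=I(T+\tau)$, because $m_{j+1}>\Lambda$.

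Finally, write

$$F=(P^+_{2\tau}-P^-_{2\tau})P^-_TM-P^-_{2\tau}(P^+_T-P^-_T)M.$$

Apply (4) to both terms, and discard the range $s>\tau$ from the first integral. We obtain

$$F\ge\kappa_0P^+_\tau f_1-P^-_{2\tau}f_2,$$

where

$$f_1=\int_0^\tau P^+_{\tau-s}\psi_{T+s}\,ds,\qquad f_2=\int_0^TP^+_{T-s}\psi_s\,ds.$$

For large $K$, both functions take values in $[0,e^{r^2}]$. Their means satisfy

$$\mu^+f_1=I(T+\tau)-I(T),\qquad\mu^-f_2\le e^{2\beta}I(T).$$

Apply Lemma 1 with $q=r^2$ to each function, using (1) to convert the second exceptional set. Outside a set of $\mu^+$-measure at most $(1+e^{2\beta})e^{-r^2}$,

$$F\ge\frac{\kappa_0(\mu^+f_1-1)}2-\frac{3\mu^-f_2+1}2\ge\frac{\kappa_0}2I(T+\tau)-2e^{2\beta}I(T)-1.$$

By (6), the last expression is at least $2m_j-1\ge\Lambda$. □

**4. The random graph.** We need many disjoint places to apply Lemma 2, and we need most of them to start outside its exceptional set. Put $A=\log(e\,2^{d+3})$.

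LEMMA 3. *With probability tending to 1, $G$ has both of the following properties.*

(a) *For every $\ell$, it has at most $\ell b^\ell\log n$ cycles of length $\ell$.*

(b) *Every set of $s$ vertices with $\sqrt n\le s\le e^{-A}n$ spans fewer than $(1+A/\log(n/s))s$ edges.*

PROOF. We may use the configuration model, which is simple with probability bounded away from zero. The expected number of $\ell$-cycles is

$$\frac{b^\ell}{2\ell}\prod_{i=1}^\ell\frac{d(n-i+1)}{dn-2i+1}\le\frac{b^\ell}{\ell}.$$

Markov's inequality and a sum over $\ell$ prove (a).

For (b), put $\zeta=A/\log(n/s)\le1$. Expose the partners of the half-edges of a fixed $s$-set one at a time. Each partner lies in the set with conditional probability at most $2s/n$. The expected number of sets violating (b) is therefore at most

$$(en/s)^s\,2^{ds}\,(2s/n)^{(1+\zeta)s}\le\big(e\,2^{d+2}(s/n)^\zeta\big)^s=2^{-s}.$$

Sum over $s\ge\sqrt n$. □

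Fix a graph with these properties. Given $L$, put $r=KL$. Choose $R$ to be a fixed integer multiple of $r$, depending only on $d$ and $B$, so that

$$4b^r\,\frac{(dBr)^{R-r}}{(R-r)!}\le1.\tag{9}$$

Take $\tau,T,F$ from Lemma 2, and set

$$W=2\tau+T,\qquad\delta_1=\frac{e^{-8AdR}}{2dR},\qquad\delta=\frac{\delta_1e^{-W}}2.$$

Below, the constants in $O(r)$ depend only on $d$ and $\beta$, and not on $K$. Since $\delta\ge e^{-O(r)}$, we can fix $K$ large enough that

$$d(1+e^{2\beta})e^{-r^2}\le\delta/16\tag{10}$$

for all $L$. We then take $\varepsilon$ so small that each of the finitely many factors $e^{O(r)}$ appearing below is at most $n^{1/4}$. Call a probability *negligible* if it is at most $\exp(-e^{-O(r)}n)$ for large $n$.

For $D\subseteq V$, call a directed edge $e=(u,w)$ with $u\in D$ *clear* if no nonbacktracking walk of length at most $2R$ begins with $e$ and ends in $D$.

LEMMA 4. *If $\delta n\le|D|\le\delta_1n$, there are at least $|D|/2$ clear edges. No vertex is the endpoint of nonbacktracking walks of length $r+1$ that begin with two different clear edges.*

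PROOF. Suppose there are fewer than $|D|/2$ clear edges. Then more than $5|D|/2$ directed edges leaving $D$ are not clear. Choose a witnessing walk for each, and let $\Gamma$ be the union of $D$ and these walks. It has $s$ vertices, where $|D|\le s\le2dR|D|$.

Every vertex of $\Gamma$ outside $D$ has degree at least 2 in $\Gamma$. The degrees of the vertices in $D$ sum to more than $5|D|/2$. Thus $\Gamma$ has more than

$$s+|D|/4\ge s\big(1+1/(8dR)\big)$$

edges. Since $\sqrt n\le s\le e^{-8AdR}n$, this contradicts Lemma 3(b).

For the second claim, suppose two such walks have the same endpoint. Delete their longest common final segment, and follow the first walk by the reverse of the second. The result is nonbacktracking, begins with a clear edge, ends in $D$ and has length at most $2r+2\le2R$. This is impossible. □

Call $e=(u,w)$ *plain* if the vertices within distance $R+1$ of $u$ induce a tree. By Lemma 3(a), at most $e^{O(r)}\log n\le\delta n/8$ directed edges are not plain.

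A plain edge has in front of it a copy $\mathbb T_e$ of $\mathbb T$, rooted at $w$. Given a state $x$, define for $v\in\mathbb T_e\cup\{u\}$

$$g_e(v)=x(u)\prod_{f\text{ on the path from }u\text{ to }v}J_f,\qquad\eta_e(v)=g_e(v)x(v).$$

Multiplying the spins by $g_e$ makes all interactions in this branch $+1$, and gives $x$ the spin $+1$ at $u$.

Call a plain edge *bad* for $x$ if $F(\eta_e)<1+16e^{2\tau}$. Call $x$ *typical* if it has at most $\delta n/8$ bad edges.

LEMMA 5. *With probability tending to 1 over $J$, simultaneously for all $L\le\varepsilon\log n$, the $\pi$-probability that $x$ is not typical is negligible.*

PROOF. We use the second moment method, as in [9], and the planting argument of [1]. Put

$$Z=2^{-n}\sum_x\prod_{uv\in E}\big(1+\theta J_{uv}x(u)x(v)\big).$$

Then $E_JZ=1$. Expanding the second moment gives a sum of $\theta^{2|E'|}$ over the edge sets $E'$ with all degrees even. Every such set is an edge-disjoint union of cycles. By Lemma 3(a),

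$$E_JZ^2\le\exp\Big(\log n\sum_\ell\ell(b\theta^2)^\ell\Big)=n^{O(1)}.$$

The Paley–Zygmund inequality gives $P(Z\ge1/2)\ge n^{-O(1)}$. Changing one sign changes $\log Z$ by at most $2\beta$. The bounded differences inequality then gives $E_J\log Z\ge-O(\sqrt{n\log n})$, and hence $Z\ge e^{-n^{2/3}}$ with probability tending to 1.

Now give $(J,x)$ the planted law $P(J)Z\pi(x)$. Under this law, the variables $J_{uv}x(u)x(v)$ are independent with mean $\theta$. Each $\eta_e$ is obtained by multiplying these variables along paths, so it has law $\mu^+$. By Lemma 2 and (10), the expected number of bad edges is at most $\delta n/16$.

One of these independent variables affects at most $e^{O(r)}$ branches. By bounded differences,

$$\rho:=E_J\big[Z\pi(x\text{ is not typical})\big]$$

is negligible. Markov's inequality bounds $Z\pi(x\text{ is not typical})$ by $n\rho$, except with probability $1/n$. Take a union bound over $L$. The resulting bound $ne^{n^{2/3}}\rho$ is still negligible. □

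**5. Disagreements persist.** A *chain of length $k$ from $v$* is a walk $v=z_1,\ldots,z_k$ whose clocks ring at times $W\ge t_1>\cdots>t_k\ge0$, respectively. Counting walks and ring times shows that one exists with probability at most

$$(dW)^k/k!.\tag{11}$$

LEMMA 6. *Suppose $x$ is typical and $H(x,y)\ge\delta n$. For any synchronous coupling with horizon $L$ started from $(x,y)$, except with negligible probability,*

$$H(X_W,Y_W)\ge\delta n\qquad\text{and}\qquad\min_{t\le W}H(X_t,Y_t)\ge\delta e^{-W}n/2.$$

PROOF. Since $W$ is a multiple of $L$, each of $(\mathcal N,X)$ and $(\mathcal N,Y)$ has the standard law on $[0,W]$. We use nothing else about the coupling.

Let $D$ be the set where $x$ and $y$ differ. The number of vertices in $D$ whose clocks do not ring is binomial with parameters $|D|$ and $e^{-W}$. Chernoff's bound proves the second assertion. It also proves the first when $|D|>\delta_1n$.

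Assume from now on that $|D|\le\delta_1n$. Let $\mathcal E$ be the set of edges that are clear, plain and not bad for $x$. By Lemma 4,

$$|\mathcal E|\ge\delta n/2-\delta n/8-\delta n/8=\delta n/4.$$

For $e=(u,w)\in\mathcal E$, let $V_e$ be the set of vertices at depth $r$ in $\mathbb T_e$. Let $Q_e$ be the event that the clock at $u$ does not ring in $[0,2\tau]$. Define

$$S(X)=\sum_{e\in\mathcal E}\mathbf 1_{Q_e}\sum_{v\in V_e}g_e(v)X_W(v).$$

Define $S(Y)$ with the same signs $g_e$ and the same events $Q_e$. The sets $V_e$ are disjoint by Lemma 4, so

$$S(X)-S(Y)\le2H(X_W,Y_W).\tag{12}$$

We first compare the means. Fix $e\in\mathcal E$ and condition on $Q_e$. In the variables $g_eX$, realize the updates in $\mathbb T_e$ by the monotone heat-bath rule. The spin at $u$ equals $+1$ until time $2\tau$, and is at least $-1$ afterward.

Using the same clocks and uniforms, run a chain $X'$ on $\mathbb T_e$ from $\eta_e$. Give it free leaves, and hold $u$ at $+1$ until time $2\tau$ and at $-1$ afterward.

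At a vertex that is not a leaf, an update can produce $g_eX<X'$ only if this inequality already holds at a neighbor. It never holds at $u$, and it holds nowhere at time 0. Thus, if it holds at some $v\in V_e$ at time $W$, tracing backward gives a chain from $v$ to a leaf within $\mathbb T_e$. Such a chain has length at least $R-r$, and its existence is independent of the clock at $u$. By (9) and (11),

$$E\Big[\sum_{v\in V_e}g_e(v)X_W(v)\,\Big|\,Q_e\Big]\ge P^+_{2\tau}P^-_TM(\eta_e)-\frac12.$$

Because $e$ is clear, $g_ey$ also equals $\eta_e$ on $\mathbb T_e$, while its spin at $u$ is $-1$. The same comparison in the opposite direction gives

$$E\Big[\sum_{v\in V_e}g_e(v)Y_W(v)\,\Big|\,Q_e\Big]\le P^-_{2\tau}P^+_TM(\eta_e)+\frac12.$$

We have $P(Q_e)=e^{-2\tau}$, and $e$ is not bad. Therefore

$$ES(X)-ES(Y)\ge\sum_{e\in\mathcal E}e^{-2\tau}\big(F(\eta_e)-1\big)\ge16|\mathcal E|\ge4\delta n.\tag{13}$$

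It remains to show that each statistic is concentrated. Realize $(\mathcal N,X)$ from independent data at the $n$ vertices, consisting of their clocks and uniforms. Choose $k=O(r)$ so that (11) is at most $\delta/8$. Let $N_k$ be the number of vertices from which there is a chain of length $k$. Let $S'$ be $S(X)$ with the terms of those vertices deleted. Then

$$|S(X)-S'|\le N_k,\qquad EN_k\le\delta n/8.$$

Whether a chain of length $k$ starts at $v$ is determined by the data within distance $k$ of $v$. If there is no such chain, those data also determine $X_W(v)$. Changing the data at one vertex therefore changes $S'$ and $N_k$ by at most $e^{O(r)}$, including its effect on the events $Q_e$.

By bounded differences, $N_k\le\delta n/4$ and $|S'-ES'|\le\delta n/2$, except with negligible probability. These bounds imply $|S(X)-ES(X)|\le\delta n$.

The same argument applies to $Y$. A union bound, which requires no independence between the copies, combines with (13) to give $S(X)-S(Y)\ge2\delta n$. Now apply (12). □

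PROOF OF THEOREM 1. Fix $(G,J)$ satisfying Lemmas 3 and 5. The process $X$ is stationary, so at each time $iW$ it is typical except with negligible probability. If it is typical and $H(X_{iW},Y_{iW})\ge\delta n$, apply Lemma 6 conditionally on the history up to that time.

An initial distance of at least $n/4$ is at least $\delta n$. Since $r=KL$, there is a constant $C'$ such that the first failure occurs in any given window with probability at most $\exp(-e^{-C'L}n)$. Until that failure, the distance stays at least $\delta e^{-W}n/2$.

Choose $C$ so that $a=e^{-CL}$ is at most both $e^{-C'L}/4$ and $\delta e^{-W}/2$ for every $L\ge1$. At most $2e^{an}$ windows meet $[0,e^{an}]$. A union bound over them gives the theorem for large $n$. □

**6. The bounding chain below the threshold.** This direction needs only monotonicity on a finite tree.

PROOF OF THEOREM 2. Suppose the ball of radius $k$ about $v$ induces a tree. Multiply its spins by fixed signs that make all its interactions $+1$. At each vertex whose sign is reversed, replace $U$ by $1-U$.

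From the bounding chain, form an upper configuration by replacing every $?$ with $+1$, and a lower configuration by replacing every $?$ with $-1$. In the interior of the ball, each follows the ferromagnetic heat-bath rule. They therefore lie between the two chains on this finite tree whose initial and boundary spins are all $+1$ and all $-1$, respectively.

The probability that $v$ is unknown is at most half the difference of the expected spins at $v$ in those two chains. As $t\to\infty$, this bound converges to the magnetization at the center under the plus boundary condition. That magnetization tends to 0 as $k\to\infty$, because $b\theta\le1$ [14].

Choose $k$, and then $t_0$, so that the bound is at most $\alpha/2$ for all $t\ge t_0$. By Lemma 3(a), only $o(n)$ vertices have a cycle in their ball of radius $k$. Summing over vertices completes the proof. □

**7. Extensions and open problems.** Within the range $b\theta^2<1$, Theorems 1 and 2 locate the onset of linear damage exactly at $b\theta=1$. They do not show that the last few unknown spins disappear quickly below the threshold. Complete coalescence in $O(n\log n)$ updates is known when $d\theta<1$ [17]. Extending it to all $b\theta<1$ remains open.

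Our lower bound requires the two copies to share their clocks. This is used to preserve a disagreement while its signal gains a head start. We do not know whether couplings that update different vertices have the same threshold for every degree.

The condition $b\theta^2<1$ enters through the log-Sobolev inequality and the second moment estimate, and we make no claim at lower temperatures. Gaussian interactions and Erdős–Rényi graphs, which are also simulated in [17], would require a version of Lemma 2 for an inhomogeneous tree.
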